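\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{How to take cheap shortcuts: making a connected set quasiconvex with almost no extra length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones, in the plane, and Azzam and Schul, in $\bR^d$, proved that a connected set of finite length lies in a quasiconvex set of comparable length. We show that the length need only grow by a factor $1+\ve$, and we find the order of the best quasiconvexity constant as $\ve\to0$. It is $\ve^{-1}$ in the plane and $\ve^{-1}\log(1/\ve)$ in every dimension $d\geq3$. Our upper bound is $C\ve^{-1}(\sqrt d+\log(1/\ve))$ with $C$ absolute. We also prove the theorem in every complete geodesic metric space with doubling constant $N$. There the constant is $C\ve^{-1}\log(N/\ve)$, which is optimal in $N$ and $\ve$ simultaneously.
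\end{abstract}

\tableofcontents

\section{Statement of main theorem}

We write $\ell(\gamma)$ for the length of a path $\gamma$ and $\cH^1$ for one-dimensional Hausdorff measure. Our main result is as follows.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $d\geq2$ and $0<\ve\leq\frac14$, and let $K\subset\bR^d$ be a nonempty subset of a connected set of finite $\cH^1$ measure. Then there is a compact connected set $\tilde\Gamma\subset\bR^d$ such that:
\begin{enumerate}
\item[(i)] $K\subset\tilde\Gamma$.
\item[(ii)] $\cH^1(\tilde\Gamma)\leq(1+\ve)\cH^1(\Gamma)$ whenever $\Gamma$ is connected and contains $K$.
\item[(iii)] Any $x,y\in\tilde\Gamma$ are joined in $\tilde\Gamma$ by a path of length at most $C_2|x-y|$, where
\[
C_2=\frac C\ve\quad\text{if }d=2,\qquad
C_2=\frac C\ve\Big(\sqrt d+\log\frac1\ve\Big)\quad\text{if }d\geq3 .
\]
\end{enumerate}
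\end{theorem}

Property (iii) says that $\tilde\Gamma$ is \emph{$C_2$-quasiconvex}.

With a large constant $C_1$ in place of $1+\ve$, and an unspecified $C_2$, this is due to Jones \cite{Jon} for $d=2$ and to Azzam and Schul \cite{AS} for all $d$. In \cite{AS} the dimension enters $C_1$ through packing numbers of balls, which grow exponentially in $d$, while $C_2$ is stated without dependence on $d$. Here all the dependence is moved into $C_2$. For example, $C_1=\frac54$ and $C_2=O(\sqrt d)$ are admissible.

The proof uses neither conformal maps nor the Traveling Salesman Theorem, and it applies in metric spaces. Call a space \emph{$N$-doubling} if each ball is covered by $N$ balls of half the radius.

\begin{theorem}\label{t:doubling}
Theorem \ref{t:main} holds with $\bR^d$ replaced by any complete geodesic $N$-doubling metric space, $N\geq2$, and with
\[
C_2=\frac C\ve\log\frac N\ve .
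\]
\end{theorem}

This covers finite-dimensional normed spaces and Carnot groups. The next theorem shows that the constants have the right order.

\begin{theorem}\label{t:lower}
There are absolute constants $c,N_0>0$ such that the following holds for $0<\ve\leq\frac14$. In each case below there is a compact connected set $K$ of finite length such that every $C_2$-quasiconvex $\tilde\Gamma\supset K$ with $\cH^1(\tilde\Gamma)\leq(1+\ve)\cH^1(K)$ satisfies the stated bound.
\begin{enumerate}
\item[(a)] In $\bR^2$: $C_2\geq c\,\ve^{-1}$.
\item[(b)] In $\bR^d$, for any $d\geq3$: $C_2\geq c\,\ve^{-1}\log(1/\ve)$.
\item[(c)] In some complete geodesic $N$-doubling space, for any $N\geq N_0$: $C_2\geq c\,\ve^{-1}\log(N/\ve)$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{t:doubling} is optimal up to an absolute factor. So is Theorem \ref{t:main} when $d=2$ or $3\leq d\leq\log^2(1/\ve)$. In particular, the plane and $\bR^3$ behave differently. We have not determined the order of $C_2$ in the remaining range.

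\begin{question}
Is the term $\sqrt d$ in Theorem \ref{t:main} of the right order when $d\gg\log^2(1/\ve)$?
\end{question}

There is a parallel literature in computer science on \emph{light spanners}. A spanner provides short paths between the points of a given finite set, but not between points on its own edges. Light Euclidean spanners and shortcut networks are constructed in \cite{LL,KK,DN}, and in the plane Levcopoulos and Lingas \cite{LL} obtain weight close to that of a minimum spanning tree. Gottlieb \cite{Got} and Borradaile, Le and Wulff-Nilsen \cite{BLW} treat doubling metrics. Filtser and Neiman \cite{FN} use random partitions in high dimension, with logarithmic losses in the number of points. On the analytic side, Bishop \cite{Bis} strengthened Jones's planar theorem by using only crosscuts.

Several ideas below come from these areas. Discounting the given set in order to pass from a constant to $1+\ve$ is the reduction of Bartal, Filtser and Neiman \cite{BFN}. Adding an edge only when it closes no short cycle is the greedy rule of \cite{ADD}. Paying for edges by the shortening of a tree from one scale to the next is in the spirit of \cite{BLW}. The final filling of gaps follows the pattern of \cite[Section 4]{AS}. The main new point is a length estimate that is free of the dimension and does not depend on the order in which bridges are built. It allows bridges to be built on other bridges.

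\subsection{Organization}
Section \ref{s:tools} collects the tools and states the proposition behind Theorems \ref{t:main} and \ref{t:doubling}. Section \ref{s:construct} describes the construction and bounds its length. Section \ref{s:routes} finds the short paths and finishes the proofs of both theorems. Section \ref{s:lower} proves Theorem \ref{t:lower}.

\section{Notation and tools}\label{s:tools}

\subsection{Notation}
Throughout, $X$ is a proper geodesic metric space with distance $|x-y|$. Complete doubling spaces are proper. The letter $C$ and the symbol $\lesssim$ always refer to absolute constants. A \emph{continuum} is a compact connected set. We often identify a path with its image. A \emph{tree} is a finite metric tree, and $\|A\|$ is the length of a subset $A$ of a tree.

We use three classical facts, valid in metric spaces. See \cite{PS} for the first and \cite{AO} for the others.
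\begin{enumerate}
\item[(F1)] A connected set and its closure have the same $\cH^1$ measure.
\item[(F2)] A continuum $\Gamma$ with $\cH^1(\Gamma)<\infty$ is the image of a path of length at most $2\cH^1(\Gamma)$.
\item[(F3)] On continua, $\cH^1$ is lower semicontinuous under Hausdorff convergence.
\end{enumerate}

\subsection{Partitions}
Let $\sigma\geq1$. We say that $X$ has \emph{$(\sigma,m)$-partitions} if for each $S>0$ there are partitions $\cP_1,\dots,\cP_m$ of $X$ into pieces of diameter at most $\sigma S$, such that any two points at distance at most $S$ share a piece of $\cP_i$ for at least $m/2$ indices $i$.

\begin{lemma}\label{l:partitions}
\begin{enumerate}
\item[(a)] $\bR^d$ has $(\sigma,m)$-partitions with $\sigma\lesssim\sqrt d$ and $m\lesssim d^2$.
\item[(b)] An $N$-doubling space has them with $\sigma\lesssim\log N$ and $m\lesssim N^6$.
\item[(c)] A geodesic space homeomorphic to $\bR^2$ has them with $\sigma,m\lesssim1$.
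\end{enumerate}
\end{lemma}

The random partitions in the proof are known: ball carving is from \cite{CCG} and exponential shifts are from \cite{MPX}; see also \cite{GKL,CF}. We give the details because we need to control $m$.

\begin{proof}
Rescale so that $S=1$. Suppose we have a random partition into pieces of diameter at most $\sigma$, and $\nu$ events of probability at least $\frac34$. Suppose that for each pair at distance at most $1$, one of these events forces the pair to share a piece. Among $m$ independent samples, a given event occurs fewer than $m/2$ times with probability at most $e^{-m/8}$, by Hoeffding's inequality. So any $m>8\log\nu$ will do.

(a) Round each point to the lattice $d^{-1/2}\bZ^d$, moving it by at most $\frac12$. It is enough to partition the lattice and to consider pairs at distance at most $2$. Put $b=16\sqrt d$ and $P=40\sqrt d$, and let $c_1,c_2,\dots$ be independent and uniform in $[0,P)^d$. Assign a lattice point to the ball $B(c_i+Pz,b)$, $z\in\bZ^d$, that contains it and has the least $i$. Then $x$ and $y$ share a piece with probability
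\[
\frac{\operatorname{vol}(B(x,b)\cap B(y,b))}{\operatorname{vol}(B(x,b)\cup B(y,b))}\geq\frac{1-1/8}{1+1/8}>\frac34 .
\]
Here we used $\operatorname{vol}(B(x,b)\setminus B(y,b))\leq2\omega_{d-1}b^{d-1}$ and $\omega_{d-1}\leq\sqrt d\,\omega_d$, where $\omega_d$ is the volume of the unit ball. By periodicity we may take $\nu\leq(Cd)^{2d}$.

(b), (c) In both cases there are $n$ and $c$ such that, for every $S'>0$, the space is covered by $n$ families, each consisting of sets of diameter at most $cS'$ at mutual distances at least $S'$. In case (b), take the balls of radius $S'$ about a maximal $S'$-separated set, and color them greedily so that centers less than $3S'$ apart get different colors. This gives $n=N^3$ and $c=2$. In case (c) the statement holds with $n=3$ and an absolute $c$. This is a theorem of J{\o}rgensen and Lang \cite[Theorem 2 and Proposition 1]{JL}, based on work of Fujiwara and Papasoglu.

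Put $b=\lceil16\log(8n)\rceil$ and $S'=2b+1$. Let $U_i$ be the union of the $i$th family and let $f_i(x)=\min\{\lfloor\dist(x,U_i)\rfloor,b\}$. Let $\xi_1,\dots,\xi_n$ be independent exponential variables of mean $16$. If $\max\xi_i\geq b$, which has probability at most $\frac18$, partition the space into singletons. Otherwise let $i(x)$ maximize $\xi_i-f_i(x)$. Some $f_i(x)$ vanishes, so $f_{i(x)}(x)<b$. Assign $x$ to the unique member of family $i(x)$ at distance less than $b$ from it. The pieces have diameter at most $cS'+2b$.

Since $\Pr(\xi_i>u+2)\geq e^{-1/8}\Pr(\xi_i>u)$ for all real $u$, the maximizer at $x$ leads by more than $2$ with probability at least $e^{-1/8}\geq\frac78$. If it does, and $\max\xi_i<b$, then every $y$ with $|x-y|\leq1$ lies in the piece of $x$. This event is determined by the vector $(f_i(x))_i$, so we may take $\nu\leq(b+1)^n$.
\end{proof}

\subsection{Outline}
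We will introduce a second metric $\rho$ in which travel along $\Gamma$ is discounted by a factor of order $\ve$. Costs will be measured in $\rho$, and routes in the original metric. Let $\ell_\rho$ and $\cH^1_\rho$ denote length and measure with respect to $\rho$.

\begin{proposition}\label{p:main}
Suppose $X$ has $(\sigma,m)$-partitions. Let $\lambda\geq1$, and let $\rho$ be a geodesic metric on $X$ with $\rho(x,y)\leq|x-y|\leq\lambda\rho(x,y)$. Let $\gamma$ be a path with $\ell_\rho(\gamma)=L<\infty$. Then there is a continuum $Y\supset\gamma$ with $\cH^1_\rho(Y)\leq2L$ in which any $x,y$ are joined by a path $P$ with
\[
\ell(P)\lesssim\lambda\big(\sigma+\log(2m\lambda)\big)\rho(x,y).
\]
\end{proposition}

The plan is as follows. We keep adding geodesics until, at each scale $r$, points at distance less than $r$ are joined by a short route with at most three small jumps. One kind of geodesic ensures that each point has an \emph{arm}, a short path leading to distance $R=sr$, where $s$ is a large absolute constant. The other kind joins a separated family of arms, called \emph{posts}, at an average cost of $O(r)$ per post. On average, each post accounts for a loss of order $R$ in the length of a shortest approximating tree when the precision is relaxed from about $r$ to $R$. These losses telescope. Hence the added length is a small fraction of the total length, and can be absorbed.

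\section{Constructing shortcuts}\label{s:construct}

In this section distances, geodesics and Lipschitz constants refer to $\rho$ unless we say otherwise. Let $s\geq1024$ be a power of $2$, to be fixed in Lemma \ref{l:length}. For $j\in\bZ$ put
\[
r_j=2^j,\quad R_j=sr_j,\quad w_j=\frac{r_j}{16},\quad h_j=\frac{r_j}{1024},\quad S_j=202\lambda R_j .
\]
Also put
\[
k=\lceil\log_2(202\,m\sigma\lambda s)\rceil,\qquad t=202\lambda s\,(4k+2\sigma+1),
\]
so that $tr_j=(4k+2\sigma+1)S_j$. Fix a lowest scale $j_0$. For now we use only the scales $j\geq j_0$.

\subsection{Networks and arms}
Let $o$ be the initial point of $\gamma$. A \emph{walk} is a $1$-Lipschitz map $\alpha:[0,|\alpha|]\to X$ with $\alpha(0)=o$. A \emph{network} $F$ consists of finitely many walks together with all their initial segments. We view $F$ as a tree, obtained by gluing the walks along common initial segments. Sending a walk to its final point is a $1$-Lipschitz map from this tree onto a continuum $Y(F)$. In particular $\cH^1_\rho(Y(F))\leq\|F\|$.

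To \emph{attach} a path $P$ that starts on $Y(F)$, choose a walk in $F$ ending at the start of $P$, extend it along $P$ at unit speed, and add the result and its initial segments to $F$. This increases $\|F\|$ by at most $\ell_\rho(P)$.

Fix a unit speed geodesic for each ordered pair of points. The \emph{$j$-blocks} of a walk $\alpha$ are its restrictions to the intervals $[10(i-1)R_j,10iR_j]$ with $i\geq1$ and $10(i+1)R_j\leq|\alpha|$. A block is \emph{slack} if its ends are less than $2R_j$ apart. Let $\Sigma_j\alpha$ be the concatenation of the $j$-blocks, with each slack block replaced by the geodesic between its ends. If there are no blocks, $\Sigma_j\alpha$ is the trivial walk.

Put $F_{j_0-1}=F$, and let $F_j$ be the network generated by the walks $\Sigma_j\alpha$, $\alpha\in F_{j-1}$. A \emph{$j$-checkpoint} is an initial segment of some $\alpha\in F_{j-1}$ that stops at the end of a $j$-block of $\alpha$. It is \emph{slack} if that block is. Let $b_j$ be the number of slack $j$-checkpoints, and let $\Omega_j$ consist of $o$ and their final points. If $F$ is enlarged, so is each $F_j$, and slack checkpoints remain slack checkpoints.

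Each $j$-checkpoint is followed in the tree $F_{j-1}$ by an open arc of length $10R_j$, and these arcs are disjoint. So there are at most $\|F_{j-1}\|/(10R_j)$ checkpoints. The tree $F_j$ is covered by one arc for each checkpoint, of length $10R_j$ in general and less than $2R_j$ in the slack case. Therefore $\|F_j\|\leq\|F_{j-1}\|-8R_jb_j$, and
\begin{equation}\label{e:slack}
\sum_j R_jb_j\leq\tfrac18\|F\| .
\end{equation}

Call $F$ \emph{saturated} if the geodesic of every slack checkpoint, at every scale, lies in $Y(F)$. In that case $Y(F_j)\subset Y(F)$ for all $j$.

\begin{lemma}\label{l:arms}
Let $F$ be saturated, $x\in Y(F)$ and $j\geq j_0$. There is a path $Z(x)$ in $Y(F)$, starting at $x$, with $\ell_\rho(Z(x))\leq50R_j$, which contains either a point of $\Omega_j$ or a point at distance at least $R_j$ from $x$.
\end{lemma}

We call $Z(x)$ an \emph{arm} of $x$ at scale $j$.

\begin{proof}
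Let $\alpha_{j_0-1}\in F$ end at $x$, and put $\alpha_i=\Sigma_i\alpha_{i-1}$. The end of $\alpha_i$ is reached from the end of $\alpha_{i-1}$ by going back along $\alpha_{i-1}$ for time less than $20R_i$. This leads from $x$ to the end of $\alpha_j$ by a path of length at most $40R_j$. If $\alpha_{j-1}$ has no $j$-block, or if its last one is slack, we have arrived in $\Omega_j$. Otherwise continue backwards along the last block. Its ends are at least $2R_j$ apart, so one of them is at distance at least $R_j$ from $x$.
\end{proof}

\subsection{The bridges}
Two points $x,y$ of a set $Y$ are \emph{$j$-linked} in $Y$ if there are paths $P_1,\dots,P_4$ in $Y$, possibly constant, such that
\begin{itemize}
\item $P_1$ starts at $x$ and $P_4$ ends at $y$;
\item the end of $P_i$ is within $w_j$ of the start of $P_{i+1}$, for $i=1,2,3$;
\item $\sum_i\ell(P_i)\leq tr_j$, where $\ell$ is length in the original metric.
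\end{itemize}
Four subpaths of arms always satisfy the last condition. A \emph{$j$-defect} is an unordered pair $x,y\in Y$ with $\rho(x,y)<r_j$ that is not $j$-linked.

For each scale $j$, fix partitions $\cP_1,\dots,\cP_m$ for the original metric and $S=S_j$. We keep the following data for each $j$, all initially empty.
\begin{itemize}
\item A set of arms, called \emph{posts}, at mutual distances greater than $w_j$. The initial point of a post $u$ is $z_u$, and the number of posts is $n_j$.
\item Graphs $H_1,\dots,H_m$ whose vertices are the posts. A vertex is \emph{heavy} in $H_i$ if at least $2^k$ vertices lie within graph distance $k$ of it.
\item For each $i$, a set of posts called \emph{$i$-centers}.
\end{itemize}

Start with the network generated by $\gamma$ at unit speed. Repeat the following steps for as long as one of them applies.

\medskip
\noindent{\bf Step A: $F$ is not saturated.} Take a slack checkpoint of least scale $j$ whose geodesic is not contained in $Y(F)$, and attach that geodesic. This is possible because $Y(F_{j-1})\subset Y(F)$ by the minimality of $j$.

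\medskip
\noindent{\bf Step B: $F$ is saturated and $Y(F)$ has a $j$-defect $x,y$ with $j\geq j_0$.} Take arms $Z(x),Z(y)$ and update the data of scale $j$ as follows.
\begin{enumerate}
\item If some post is within $w_j$ of $Z(x)$, let $u$ be such a post. Otherwise make $u=Z(x)$ a new post. Then obtain $v$ from $Z(y)$ in the same way.
\item Call an index $i$ \emph{open} if $z_u,z_v$ share a piece of $\cP_i$, the distance from $u$ to $v$ in $H_i$ exceeds $2k$, and $u,v$ are not both heavy in $H_i$. If at least $m/2$ indices are open, \emph{build a bridge}: attach shortest geodesics from $u$ to $Z(x)$, from $x$ to $y$, and from $Z(y)$ to $v$, and add the edge $uv$ to $H_i$ for every open $i$.
\item While some $H_i$ has a heavy vertex $c$ at graph distance greater than $2k$ from all $i$-centers, make $c$ an $i$-center. Let $c'$ be the oldest $i$-center such that $z_c,z_{c'}$ share a piece of $\cP_i$, and attach a geodesic of the \emph{original} metric from $z_c$ to $z_{c'}$.
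\end{enumerate}

\begin{lemma}\label{l:cost}
After any number of steps, the paths attached by Steps B of scale $j$ have total $\rho$-length at most $13n_jr_j$.
\end{lemma}

\begin{proof}
No $H_i$ has a cycle of length at most $2k$. Suppose $H_i$ had a subgraph of minimum degree at least $4$, and let $uv$ be the newest edge of that subgraph. Just before $uv$ was added, $u$ and $v$ belonged to a subgraph of minimum degree at least $3$. From each of them there started at least $2^k$ non-backtracking paths with $k$ edges, and these had distinct endpoints. So both were heavy, and $i$ was not open, a contradiction.

Thus every subgraph of $H_i$ has a vertex of degree at most $3$, and $H_i$ has at most $3n_j$ edges. Each bridge adds an edge to at least $m/2$ of the graphs, so there are at most $6n_j$ bridges. Each costs at most $r_j+2w_j\leq2r_j$.

When $c$ becomes an $i$-center, its ball of radius $k$ in $H_i$ has at least $2^k$ vertices. This ball is disjoint from the balls that the earlier $i$-centers had when they were chosen. So there are at most $2^{-k}n_j$ $i$-centers, and part 3 costs at most $m2^{-k}n_j\sigma S_j\leq n_jr_j$ in all.
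\end{proof}

\subsection{Estimating the total length}
Let $F$ be the network after some finite number of steps, and put $Y=Y(F)$. For $h>0$ let $\Phi(h)$ be the infimum of $\|T\|$ over trees $T$ with a $1$-Lipschitz map to $X$ such that every point of $Y$ is within $h$ of the image. Then $\Phi$ is nonincreasing, and $0\leq\Phi\leq\|F\|$.

\begin{lemma}[Main lemma]\label{l:count}
For every $j\geq j_0$,
\[
n_jR_j\lesssim\Phi(h_j)-\Phi(R_j)+(1+b_j)R_j ,
\]
with a constant that does not depend on $s$.
\end{lemma}

We first show how this bounds the length.

\begin{lemma}\label{l:length}
If $s$ is a large enough absolute constant, then $\|F\|\leq2L$ and $\sum_j(n_j+b_j)R_j\lesssim L$ after any number of steps.
\end{lemma}

\begin{proof}
If $R_j\geq\|F\|$, then at every stage so far any two points were joined by a path $P$ with $\ell(P)\leq\lambda R_j\leq tr_j$. Hence $n_j=0$. Sum Lemma \ref{l:count} over the remaining $j$. The differences of $\Phi$ telescope, because $R_j=h_{j+10+\log_2s}$. With \eqref{e:slack} we get
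\[
\sum_jn_jR_j\lesssim\|F\|\log s .
\]
Each slack checkpoint is used in Step A at most once. By \eqref{e:slack} and Lemma \ref{l:cost},
\[
\|F\|\leq L+\sum_j2R_jb_j+\frac{13}s\sum_jn_jR_j\leq L+\Big(\frac14+\frac{C\log s}s\Big)\|F\| .
\]
Fix $s$ so that $Cs^{-1}\log s\leq\frac14$. Since $\|F\|$ is finite, both claims follow.
\end{proof}

\subsection{Proof of main lemma}
Drop the index $j$ and rescale so that $R=1000$. Then $r\leq1$ and $w=64h\leq\frac1{16}$. Put
\[
E=\Phi(h)-\Phi(R)+1+b .
\]
We must show that $n\lesssim E$. Choose a competitor $T$ for $\Phi(h)$ with $\|T\|\leq\Phi(h)+1$. For points of a tree, $\rho$ denotes the distance between their images in $X$.

\medskip
\noindent{\bf Claim 1.} \emph{Let $Q$ be a path in $Y$ whose ends are at distance $\delta\geq1$. Then $W(Q)=\{p\in T:\rho(p,Q)<w/2\}$ satisfies $\|W(Q)\|\geq0.9\,\delta$.}

\begin{proof}
Let $f$ be the distance from the initial point of $Q$. Each number in $[0,\delta]$ is within $h$ of $f(p)$ for some $p\in T$ with $\rho(p,Q)\leq h$. If $W(Q)=T$, this gives $\|T\|\geq\delta-2h$. Otherwise each component $A$ of $W(Q)$ that contains such a point $p$ has $\|A\|\geq w/2-h=31h$. The $h$-neighborhood of $f(A)$ is then an interval of length at most $\|A\|+2h\leq\frac{33}{31}\|A\|$, and these intervals cover $[0,\delta]$.
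\end{proof}

\subsubsection{Shortening the tree}
Choose a root of $T$. Let $T'$ be the subtree consisting of the root and all points that have a descendant at tree distance $1$. The nearest point retraction $\pi:T\to T'$ moves points by at most $1$. So for each $y\in Y$ we can fix a \emph{position} $\phi(y)\in T'$ with $\rho(y,\phi(y))\leq2$. Mark the root, the leaves and the branch points of $T'$. The leaves other than the root are followed by disjoint arcs of length $1$ in $T\setminus T'$, so the number of marks is $\lesssim1+\|T\setminus T'\|$.

Starting with $U=T'$, repeat the following \emph{exchange} for as long as possible. Suppose $U$ contains an open arc $I$ of length $100$ with no marks, and points $p,q$ in different components of $U\setminus I$ with $\rho(p,q)\leq99$. Delete $I$, join $p$ to $q$ by a new edge of length $99$ mapped onto a geodesic, and mark $p$, $q$ and the ends of $I$.

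An exchange leaves $U$ a tree whose leaves and branch points are marked, and shortens it by $1$. Marks and new edges are never deleted. When the process stops, each point of $T'\setminus U$ is within $50$ of a mark. Hence $U$ is a competitor for $\Phi(R)$, and
\[
\|T\setminus T'\|+\#\{\text{exchanges}\}=\|T\|-\|U\|\leq E .
\]

We add two more kinds of marks. First, mark $\phi(z)$ for each $z\in\Omega\cap Y$ with $\phi(z)\in U$. Second, let $\mu$ be the image under $\pi$ of length measure on $T\setminus T'$. Choose a maximal disjoint family of closed arcs in $U\cap T'$ of length at most $100$ and $\mu$-measure at least $1$, and mark a point in each. There are now $\lesssim E$ marks in all.

A \emph{stretch} is a component of $U\setminus\{\text{marks}\}$ that is contained in $T'$. There are $\lesssim E$ stretches. Each is an open arc, which we identify isometrically with a real interval. A point of a stretch is \emph{deep} if it is at least $200$ from both ends. By maximality, a closed arc of deep points of length at most $100$ has $\mu$-measure less than $1$.

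Let $d_U$ be the tree distance in $U$. If $p$ is deep, then
\begin{equation}\label{e:straight}
\rho(p,q)\geq\min\{d_U(p,q),100\}-1\qquad\text{for all }q\in U .
\end{equation}
For $d_U(p,q)\geq100$ this holds because no exchange is possible. For a closer point $q$, extend the arc from $p$ through $q$ to length $100$ and use the triangle inequality. In particular all marks are at distance at least $99$ from $p$, and $T'\setminus U$ is at distance at least $49$. So, for $p$ deep in a stretch $J$,
\begin{equation}\label{e:isolated}
q\in T',\ \rho(p,q)\leq40\quad\Longrightarrow\quad q\in J,\ d_U(p,q)\leq\rho(p,q)+1 .
\end{equation}
Consequently, for $y,y'\in Y$,
\begin{equation}\label{e:steps}
\phi(y)\text{ deep in }J,\ \rho(y,y')\leq1\quad\Longrightarrow\quad\phi(y')\in J,\ d_U(\phi(y),\phi(y'))\leq6 .
\end{equation}

\subsubsection{Paths along a stretch}
Fix a stretch $J$. An interval $[c,c']\subset J$ is \emph{admissible} if it has length at least $50$ and is at least $300$ from the ends of $J$. A path in $Y$ \emph{crosses} it if the path has a subpath $Q$ with $\phi(Q)\subset[c-6,c'+6]$, one end of which has position at most $c$ and the other at least $c'$. We have the following substitutes for the intermediate value theorem.
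\begin{enumerate}
\item[(P1)] A path that crosses an admissible interval crosses all its admissible subintervals.
\item[(P2)] Let $[c,c']$ be admissible. If a path contains points $y,y'$ with $\phi(y)\in(c,c')$ and $\phi(y')\notin(c,c')$, then it crosses all admissible subintervals of $[c,\phi(y)]$ or all those of $[\phi(y),c']$.
\end{enumerate}
To see these, cut the relevant subpath into finitely many pieces of diameter at most $1$. By \eqref{e:steps}, the positions of the cut points change in steps of at most $6$ for as long as they are deep. In (P2), follow them from $y$ until they first leave $(c,c')$. Whenever they pass from at most $e$ to at least $e'$, with $[e,e']$ admissible, take the first cut point with position at least $e'$ and the last earlier one with position at most $e$. The subpath between them crosses $[e,e']$. The other direction is symmetric.

\medskip
\noindent{\bf Claim 2.} \emph{Two paths in $Y$ that cross the same admissible interval are within $w$ of each other.}

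\begin{proof}
By (P1) we may assume that the interval is $[c,c+50]$. Let $Q,Q'$ be the subpaths in the definition of crossing. By \eqref{e:straight}, the ends of each are at least $49-4=45$ apart. If $\rho(Q,Q')>w$, then $W(Q)$ and $W(Q')$ are disjoint, and by Claim 1 their total length is at least $81$. For $p$ in either set, $\pi(p)$ is within $1+w/2+2\leq4$ of a point of $\phi(Q\cup Q')$. By \eqref{e:isolated}, $\pi(p)\in[c-11,c+61]$. But the preimage of this arc under $\pi$ has length $72+\mu([c-11,c+61])<73$, a contradiction.
\end{proof}

Consider an arm $Z(p)$, taken at any stage so far, where $\phi(p)\in J$ is at least $800$ from the ends of $J$. It contains a point at distance at least $1000$ from $p$, or a point of $\Omega$. In both cases the position of that point lies outside $(\phi(p)-500,\phi(p)+500)$. By (P2),
\begin{equation}\label{e:armcross}
Z(p)\text{ crosses }[\phi(p)-500,\phi(p)]\text{ or }[\phi(p),\phi(p)+500] .
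\end{equation}

Call $a\in J$ a \emph{site} if it is at least $1000$ from the ends of $J$ and $a=\phi(x)$ for a member $x$ of a defect $x,y$ that was treated in a Step B of this scale.

\medskip
\noindent{\bf Claim 3.} \emph{Let $a$ be a site, and let $Y'\subset Y$ be the set $Y(F)$ at the start of the corresponding step. Then $Y'$ contains paths crossing $I_-=[a-400,a-50]$ and $I_+=[a+50,a+400]$, but no path crossing $[a-100,a+100]$.}

\begin{proof}
The network was saturated at that time, so each $p\in Y'$ has an arm $Z(p)\subset Y'$. By \eqref{e:steps}, $\phi(y)$ is within $6$ of $a$. By \eqref{e:armcross} and (P1), each of $Z(x),Z(y)$ crosses $I_-$ or $I_+$. These two arms are more than $w$ apart, since $x$ and $y$ are not linked. By Claim 2, one of them crosses $I_-$ and the other crosses $I_+$.

Suppose a path $Q\subset Y'$ crosses $[a-100,a+100]$. We may assume that $\phi(Q)\subset[a-106,a+106]$. Put
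\[
A_x=\{p\in Q:\rho(Z(p),Z(x))\leq w\},\qquad A_y=\{p\in Q:\rho(Z(p),Z(y))\leq w\}.
\]
The path $Q$ crosses $[a-100,a-50]$ and $[a+50,a+100]$, so by Claim 2 it comes within $w$ of both $Z(x)$ and $Z(y)$. As $p\in Z(p)$, both sets are nonempty. For each $p\in Q$, the arm $Z(p)$ crosses $[a-300,a-250]$ or $[a+250,a+300]$, by \eqref{e:armcross}. So Claim 2 also gives $Q=A_x\cup A_y$. Since $Q$ is connected, there are $p\in A_x$ and $p'\in A_y$ with $\rho(p,p')\leq w$. Subpaths of $Z(x),Z(p),Z(p'),Z(y)$ now link $x$ to $y$ in $Y'$, a contradiction.
\end{proof}

\noindent{\bf Claim 4.} \emph{Any two sites in $J$ are at most $600$ apart.}

\begin{proof}
Let $a,a'$ be sites, with corresponding sets $Y'\subset Y''$. Suppose the claim fails, and orient $J$ so that $a'>a+600$. By Claim 3, $Y'$ has a point with position in $[a+400,a+406]$ and a point with position at most $a-400$. Join them by a path in $Y'$ and apply (P2) to $[a-100,a'+100]$. The path crosses $[a-100,a+100]$ or $[a'-100,a'+100]$. It lies in both $Y'$ and $Y''$, so either case contradicts Claim 3.
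\end{proof}

\subsubsection{Counting the posts}
Let $B\subset T'$ consist of the points that lie in no stretch, together with the points of each stretch that are within tree distance $1010$ of one of its ends or $10$ of one of its sites. By Claim 4,
\[
\|B\|\leq100\,\#\{\text{exchanges}\}+2640\,\#\{\text{stretches}\}\lesssim E .
\]
The posts are disjoint, so at most $1+b$ of them meet $\Omega$. Every other post $u$ has an initial subpath $Q_u$ that stops on first reaching distance $1$ from $z_u$. The sets $W(Q_u)$ are disjoint, and each has length at least $0.9$ by Claim 1.

Suppose $p\in W(Q_u)\cap(T'\setminus B)$. Then $p$ lies in a stretch, more than $1010$ from its ends, and $\rho(p,\phi(z_u))\leq4$. By \eqref{e:isolated}, $\phi(z_u)$ lies in the same stretch, within $5$ of $p$. Since $z_u$ is a member of a treated defect, $\phi(z_u)$ is a site. Hence $p\in B$, a contradiction. Therefore $W(Q_u)\subset(T\setminus T')\cup B$, and
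\[
0.9\,(n-1-b)\leq\|T\setminus T'\|+\|B\|\lesssim E .
\]
This proves Lemma \ref{l:count}. \qed

\section{Route finding: every defect gets repaired}\label{s:routes}

\subsection{The construction stops}

\begin{lemma}\label{l:served}
After a Step B of scale $j$ with posts $u,v$, the points $z_u,z_v$ are joined in $Y(F)$ by a path $P$ with $\ell(P)\leq(4k+2\sigma)S_j$.
\end{lemma}

\begin{proof}
The arms $u,Z(x),Z(y),v$ and the three geodesics of part 2 contain a path from $z_u$ to $z_v$ of $\rho$-length at most $200R_j+2r_j$. Its original length is at most $S_j$. This proves the lemma if a bridge is built. It also shows that each edge of each $H_i$ is realized in $Y(F)$ by a path of original length at most $S_j$, and that $|z_u-z_v|\leq S_j$ in any case.

Suppose no bridge is built. The points $z_u,z_v$ share a piece of $\cP_i$ for at least $m/2$ indices, so one of these indices $i$ is not open. If $u,v$ are within distance $2k$ in $H_i$, we get a path of length at most $2kS_j$. Otherwise both are heavy, and after part 3 each is within graph distance $2k$ of an $i$-center. Edges of $H_i$ only join posts whose initial points share a piece of $\cP_i$. So both centers belong to the piece of $z_u$, and each is joined to the oldest center of that piece by a geodesic of length at most $\sigma S_j$. The total is at most $(4k+2\sigma)S_j$.
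\end{proof}

The same pair $u,v$ cannot occur in a later Step B of scale $j$. Indeed, suppose it occurred for a defect $x',y'$. Follow $Z(x')$, jump to $u$, travel to $z_u$, then to $z_v$, continue along $v$, jump to $Z(y')$, and go to $y'$. The jumps are at most $w_j$, and the paths have total length at most $200\lambda R_j+(4k+2\sigma)S_j\leq tr_j$. So $x',y'$ would be linked.

Hence the number of steps taken is at most $\sum_{j\geq j_0}(b_j+n_j^2)$. By Lemma \ref{l:length} this is bounded in terms of $L/R_{j_0}$, and the construction stops. The result is a continuum $Y_{j_0}\supset\gamma$ with $\cH^1_\rho(Y_{j_0})\leq2L$ that has no $j$-defect for any $j\geq j_0$.

\subsection{Proof of Proposition \ref{p:main}}
The sets $Y_{j_0}$ lie in a fixed compact ball. Let $Y$ be a Hausdorff limit along a sequence $j_0\to-\infty$. It is a continuum containing $\gamma$, and $\cH^1_\rho(Y)\leq2L$ by (F3). If $x,y\in Y$ and $\rho(x,y)<r_j$, then $x,y$ are limits of pairs that are $j$-linked in the sets $Y_{j_0}$. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length, they are $j$-linked in $Y$.

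Given distinct $x,y\in Y$, choose $j\in\bZ$ with $r_j/2\leq\rho(x,y)<r_j$. We can go from $x$ to $y$ by paths in $Y$ of total original length at most $2t\rho(x,y)$, together with jumps of total $\rho$-size at most $3w_j\leq\frac38\rho(x,y)$. Apply the same statement to each jump, and repeat. After $n$ rounds the paths have total length at most $4t\rho(x,y)$, and the jumps have total size at most $(\frac38)^n\rho(x,y)$. Fill the remaining jumps by geodesics of $X$ and let $n\to\infty$. A subsequence converges to a path in $Y$ from $x$ to $y$ of length at most $4t\rho(x,y)$.

Finally, $s$ is absolute and $\log\sigma\leq\sigma$, so $t\lesssim\lambda(\sigma+\log(2m\lambda))$. \qed

\subsection{Putting the pieces together}
We now prove Theorems \ref{t:main} and \ref{t:doubling}. We may assume that $K$ has at least two points. By (F1), there is a continuum $\Gamma\supset K$ whose measure is within a factor $1+\ve/3$ of the infimum over connected sets containing $K$. Since $(1+\ve/3)^2\leq1+\ve$, it suffices to find a $C_2$-quasiconvex continuum $Y\supset\Gamma$ with $\cH^1(Y\setminus\Gamma)\leq\frac\ve3\cH^1(\Gamma)$.

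Put $\lambda=12/\ve$. Let $d_\Gamma(x,y)$ be the infimal length of a path from $x$ to $y$ in $\Gamma$, which is infinite if either point is outside $\Gamma$. Define
\[
\rho(x,y)=\inf\sum_{i=1}^n\min\big\{|x_{i-1}-x_i|,\ \lambda^{-1}d_\Gamma(x_{i-1},x_i)\big\},
\]
with the infimum over finite chains $x=x_0,\dots,x_n=y$. Then $\rho(x,y)\leq|x-y|\leq\lambda\rho(x,y)$, and $\ell_\rho(P)\leq\ell(P)/\lambda$ for paths $P$ in $\Gamma$. It follows that $\rho$ is a length metric. It is proper, hence geodesic. If $|x-y|\leq\dist(x,\Gamma)$, then $\rho(x,y)=|x-y|$, because a chain must reach $\Gamma$ before it gets a discount. So $\cH^1$ and $\cH^1_\rho$ agree on $X\setminus\Gamma$.

By (F2), $\Gamma$ is the image of a path $\gamma$ with $L=\ell_\rho(\gamma)\leq2\cH^1(\Gamma)/\lambda$. The set $Y$ of Proposition \ref{p:main} satisfies
\[
\cH^1(Y\setminus\Gamma)=\cH^1_\rho(Y\setminus\Gamma)\leq2L\leq\frac\ve3\cH^1(\Gamma),
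\]
and it is $C_2$-quasiconvex with
\[
C_2\lesssim\frac1\ve\Big(\sigma+\log\frac m\ve\Big).
\]
Parts (a) and (b) of Lemma \ref{l:partitions} now give Theorem \ref{t:main} for $d\geq3$ and Theorem \ref{t:doubling}.

For $d=2$, the space $(\bR^2,\rho)$ itself satisfies Lemma \ref{l:partitions}(c). Apply Proposition \ref{p:main} to this space, with both metrics equal to $\rho$. The bound on $\cH^1(Y\setminus\Gamma)$ is unchanged, and any $x,y\in Y$ are joined by a path $P\subset Y$ with
\[
\ell(P)\leq\lambda\,\ell_\rho(P)\lesssim\lambda\rho(x,y)\leq\frac{12}\ve|x-y| .
\]
This completes both proofs. \qed

\section{Lower bounds: there are no better shortcuts}\label{s:lower}

We prove Theorem \ref{t:lower}. In each example $K$ is a graph with small gaps whose total length exceeds $\ve\cH^1(K)$. Let $\tilde\Gamma$ be as in the theorem, and put $\beta=\cH^1(\tilde\Gamma\setminus K)\leq\ve\cH^1(K)$. Since $C_2\geq1$, we may assume in (a) and (b) that $\ve$ is small.

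\subsection{The plane}
Let $\ve\leq\frac1{20}$. Let $K$ be the boundary of the unit square, with an open segment of length $5\ve$ removed from the middle of one side. A path of length less than $\frac14$ between the ends of this gap meets $K$ only on that side, and its projection to that side covers the gap. It therefore has measure at least $5\ve>\beta$ outside $K$, and cannot lie in $\tilde\Gamma$. Hence $C_2\geq1/(20\ve)$.

\subsection{Three or more dimensions}
For each $g\geq3$ there is a $3$-regular graph with at most $2^{g+1}$ vertices and no cycle of length less than $g$ \cite{ES}. Let $G$ be a component of its bipartite double cover. It is $3$-regular, has no cycle of length less than $g$, and has $n\leq2^{g+1}$ vertices on each side. Of its $3n$ edges, exactly $n+1$ lie outside a fixed spanning tree.

Take the largest $g$ with $10^3\,4^{g+1}\ve\leq1$. Then $g\gtrsim\log(1/\ve)$ and $\ve\leq10^{-3}n^{-2}$. Place the vertices at $(i/n,0,0)$ and $(0,j/n,1)$ in $\bR^3\subset\bR^d$, where $1\leq i,j\leq n$, and draw the edges as segments. Their lengths lie in $[1,\sqrt3]$. The point of the edge $ij$ at height $z$ is $((1-z)i/n,\,zj/n,\,z)$.

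Suppose this point $p$ is at distance $\eta<1/(4n)$ from a point $p'$ of the edge $i'j'$. Comparing coordinates gives $(1-z)|i-i'|\leq2n\eta$ and $z|j-j'|\leq2n\eta$, and the same holds for the height of $p'$. So either the edges coincide, or they share a vertex and both points are within $2\sqrt3\,n\eta$ of it. Thus the drawing is an embedding, the midpoints of distinct edges are at least $1/(4n)$ apart, and the path distance in $G$ satisfies
\begin{equation}\label{e:local}
d_G(p,p')\leq7n|p-p'|\qquad\text{whenever }|p-p'|<\frac1{4n}.
\end{equation}

Obtain $K$ by removing an open segment of length $u=6\ve$ from the middle of each edge outside the spanning tree. Then $\beta\leq3\sqrt3\,n\ve<nu\leq0.006/n$.

Suppose that $C_2u<g-1$, and consider the gap in an edge $e$. Its ends are joined in $\tilde\Gamma$ by an injective path $P$ of length at most $C_2u$. Call the components of $P\setminus K$ \emph{excursions}. Their total length is at most $\beta$. Replace each excursion by a shortest path in $G$ with the same ends. By \eqref{e:local} the replacements have total length at most $7n\beta<0.05$. We obtain a path in $G$ between the ends of the gap, of length less than $g-u$. Every cycle of $G$ has length at least $g$, so this path passes through the midpoint of $e$.

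The midpoint is not in $K$, so it lies on one of the replacements. That replacement is too short to leave $e$, and hence its ends lie on $e$, on opposite sides of the gap. The corresponding excursion has length at least $u$ and stays within $\beta$ of the midpoint of $e$. Since $2\beta<1/(4n)$, the excursions found for different gaps are disjoint. This gives $\beta\geq(n+1)u$, a contradiction. Therefore $C_2\geq(g-1)/(6\ve)$, which proves (b).

\subsection{Doubling spaces}
Let $X$ be the graph $G$ with $g=\lfloor\log_2(N/24)\rfloor$, now with edges of length $1$ and its own path metric. A ball meets each edge in at most two intervals, each no longer than twice the radius. So $X$ is doubling with constant $12n\leq N$. Obtain $K$ as before, with gaps of length $u=3\ve$. Then $\beta\leq nu$, so one of the $n+1$ gaps is not contained in $\tilde\Gamma$. A path in $\tilde\Gamma$ between its ends has length at least $g-u$. Hence
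\[
C_2\geq\frac{g-1}{3\ve}\gtrsim\frac{\log N}\ve .
\]
If $N_0$ is large, then $\bR^3$ is also $N$-doubling. The better of this example and the one in (b) proves (c). \qed

\end{document}
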